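# A counting proof for deterministic anomaly search under composite hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Hemo, Gafni, Cohen and Zhao [1] says that their deterministic search algorithm has error probability at most $(M-1)c$, bounded expected exploration time, and asymptotically optimal Bayes risk. We give a short proof, including the lower bound. The key step is deterministic: every step that does not exploit the target can be charged to a wrong estimate, and no wrong estimate is charged more than $M$ times. Known and unknown normal parameters are treated together. We also determine exactly when the algorithm is optimal at an individual parameter vector.

## 1. Setting and results

There are $M\ge2$ cells. Probing cell $i$ gives an independent observation with density $f_{\theta_i}$, where $\theta_i$ lies in a finite set $\Theta$. Continuous parameter sets are treated in Section 5. The normal and abnormal parameters form disjoint nonempty sets $\Theta_0,\Theta_1\subset\Theta$. Any remaining parameters form an indifference region.

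The Kullback–Leibler divergences satisfy $0<D(\theta\|\psi)<\infty$ for $\theta\ne\psi$. Positivity and finiteness are also used in [1], in its Lemmas 1 and 2. We may therefore take all densities to be positive.

Let $N$ be the set of parameters that a normal cell can have:

- $N=\Theta_0$ when there is no side information, as in [1, Theorem 1];
- $N=\{\theta^{(0)}\}\subseteq\Theta_0$ when the normal parameter is known, as in [1, Theorem 2].

A *state with target $m$* is a vector $\boldsymbol\theta$ with $\theta_m\in\Theta_1$ and $\theta_j\in N$ for all $j\ne m$. Put
$$D(\psi)=\min_{\varphi\in N}D(\psi\|\varphi).$$

A policy $\Gamma$, possibly randomized, probes one cell per step, stops at time $\tau$, and declares a cell $\delta$. Each probe costs $c\in(0,1)$, and we write $a=\log(1/c)$. The risk at a state with target $m$ is
$$r_{\boldsymbol\theta}(\Gamma)=P_{\boldsymbol\theta}(\delta\ne m)+c\,E_{\boldsymbol\theta}\tau .$$
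Given prior probabilities $\pi_m>0$ and a target parameter $\psi\in\Theta_1$, the Bayes risk is
$$R_\psi(\Gamma)=\sum_m\pi_m\max_{\text{states with }\theta_m=\psi}r_{\boldsymbol\theta}(\Gamma).$$
When the normal parameter is known, each maximum is over one state. When it is unknown, [1] does not say how the normal parameters enter the risk. Theorem A takes the worst case over them, and Theorem B settles the state-by-state reading.

The large-system hypothesis of [1] is the strict form of
$$D(\varphi\|\psi)\le(M-1)\,D(\psi\|\varphi)\qquad(\varphi\in\Theta_0,\ \psi\in\Theta_1).\tag{R}$$

**The algorithm.** Let $Y_{i,k}$ be the $k$th observation from cell $i$. Let $\hat\theta_{i,k}$ be the maximum likelihood estimate over $\Theta$ from $Y_{i,1},\dots,Y_{i,k}$. Ties are broken by a fixed rule, and $\hat\theta_{i,0}$ is any fixed value. The adaptive log-likelihood ratio is
$$S_{i,k}=\min_{\varphi\in N}\sum_{t=1}^k\log\frac{f_{\hat\theta_{i,t-1}}(Y_{i,t})}{f_\varphi(Y_{i,t})}.$$
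Call a cell a *suspect* if its current estimate lies outside $\Theta_0$. Each step of Deterministic Search (DS) is one of the following.

- **Exploit.** If there is exactly one suspect, probe it. If its updated statistic is at least $a$, stop and declare it.
- **Explore.** Otherwise, probe the cell that cyclically follows the last cell probed.

**Theorem A** (Theorems 1 and 2 of [1]). *At every state $\boldsymbol\theta$ with target $m$, DS satisfies:*

*(a) $P_{\boldsymbol\theta}(\delta\ne m)\le(M-1)c$ for every $c$.*

*(b) For every $c$, the expected number of exploration steps is at most*
$$M\sum_{i=1}^M\ \sum_{\psi\in\Theta\setminus\{\theta_i\}}\Big(1-\int\sqrt{f_{\theta_i}f_\psi}\Big)^{-1}.$$

*(c) As $c\to0$, $E_{\boldsymbol\theta}\tau\sim a/D(\theta_m)$ and $r_{\boldsymbol\theta}(\mathrm{DS})\sim ca/D(\theta_m)$.*

*Moreover:*

*(d) If (R) holds, then for every $\psi\in\Theta_1$, as $c\to0$,*
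$$R_\psi(\mathrm{DS})\sim\frac{-c\log c}{D(\psi)}\sim\inf_\Gamma R_\psi(\Gamma).$$
*The infimum is over all policies, including those that know $\psi$.*

A comparison at a single state must exclude policies that simply guess that state. Following Chernoff [2], we compare with families $(\Gamma_c)$ whose risk is $O(ca)$ at every state, and call these *uniformly good*. Say that DS is *optimal at $\boldsymbol\theta$* if
$$\liminf_{c\to0}\ r_{\boldsymbol\theta}(\Gamma_c)/r_{\boldsymbol\theta}(\mathrm{DS})\ge1$$
for every uniformly good family.

**Theorem B.** *For a state $\boldsymbol\theta$ with target $m$, put*
$$J_j=\min_{\psi\in\Theta_1}D(\theta_j\|\psi),\qquad H=\Big(\sum_{j\ne m}\frac1{J_j}\Big)^{-1}.$$
*DS is optimal at $\boldsymbol\theta$ if and only if $H\le D(\theta_m)$. This holds at every state when $M$ is large enough. It also holds at every state when $|N|=1$ and (R) holds. For $|N|>1$, it does not follow from (R), even with strict inequality.*

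## 2. Previous work and what is new

The only proof for DS that I know is the one in [1]. It first establishes an exponential tail for the last time at which any estimate is wrong. This takes six cases, according to how time was divided among the cells and the two phases. A second tail estimate handles the period after that time, which is not a stopping time, and is then adapted to composite nulls. The lower bounds are imported from Chernoff [2] and Cohen and Zhao [3].

Later work on composite hypotheses treats other algorithms. Didi, Gafni and Cohen [4] analyze a change-point variant phase by phase. Deshmukh, Bhashyam and Veeravalli [5] use a tracking policy. Tsopelakos, Fellouris and Milenkovic [6] use probabilistic sampling rules. For simple hypotheses and other algorithms, Lambez and Cohen [7] and Xing and Fellouris [8] use last-passage times of the individual streams. These two are the closest in method to this paper.

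The new step here is the charging lemma in Step 3. It replaces the six-case analysis with one deterministic paragraph, and it leads to a single pathwise bound (3) on the stopping time. The proof needs no last-passage time and no tail estimate for adaptively sampled data. Its only concentration estimate is Chernoff's bound for an i.i.d. sum. To my knowledge, Theorem B and the counterexamples in Sections 4 and 5 are also new for DS.

The other ingredients are classical. Indexing observations by each cell's own sample count is standard in bandit theory [9]. Step 1 is the Robbins–Siegmund argument [10], as in [1]. Step 5 is Wald's change of measure [11] in the form used in [12], and we include its proof. The harmonic sum in Theorem B appears for known heterogeneous distributions in [13].

## 3. Proof of Theorem A

Draw all the independent sequences $(Y_{i,k})_{k\ge1}$ in advance, and let the $k$th probe of cell $i$ reveal $Y_{i,k}$. Then $\hat\theta_{i,k}$ and $S_{i,k}$ are defined for all $k$. They depend neither on the order of the probes nor on $c$. Fix a state $\boldsymbol\theta$ with target $m$, and put
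$$L_{i,k}(\psi)=\sum_{t=1}^k\log\frac{f_{\theta_i}(Y_{i,t})}{f_\psi(Y_{i,t})}.$$

### Step 1. The error probability

If $\theta_j\in N$, then
$$e^{S_{j,k}}\le\prod_{t=1}^k\frac{f_{\hat\theta_{j,t-1}}(Y_{j,t})}{f_{\theta_j}(Y_{j,t})}.$$
The product is a nonnegative martingale starting at $1$. By Ville's inequality, such a martingale ever reaches $1/c$ with probability at most $c$. Hence, whatever the parameters of the other cells,
$$P(\text{DS stops and declares }j)\le P(S_{j,k}\ge a\text{ for some }k)\le c.\tag{1}$$
Step 4 shows that DS stops almost surely, so summing over $j\ne m$ proves (a).

### Step 2. There are few wrong estimates

For $\psi\ne\theta_i$ and $d<D(\theta_i\|\psi)$, we claim that
$$E\,\#\{k\ge0:L_{i,k}(\psi)\le dk\}<\infty.\tag{2}$$
Let $h(s)=E\,e^{s(d-L_{i,1}(\psi))}$. Since $h(1)=e^d<\infty$, monotone convergence of the difference quotients gives $h'(0+)=d-D(\theta_i\|\psi)<0$. So $h(s)<1$ for some $s>0$. Markov's inequality gives $P(L_{i,k}(\psi)\le dk)\le h(s)^k$, and summing over $k$ proves (2).

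Count the wrong estimates:
$$B=\#\{(i,k):k\ge0,\ \hat\theta_{i,k}\ne\theta_i\}.$$
If $\hat\theta_{i,k}=\psi$, then $L_{i,k}(\psi)\le0$. Taking $d=0$ and $s=1/2$ above gives
$$EB\le\sum_i\sum_{\psi\ne\theta_i}\Big(1-\int\sqrt{f_{\theta_i}f_\psi}\Big)^{-1}<\infty.$$

### Step 3. There are few wasted steps

Run DS forever, ignoring its stopping rule. Call a step *wasted* unless it exploits the target, and let $W$ be the number of wasted steps.

**Lemma.** *On every sample path, $W\le MB$.*

*Proof.* Call a cell *misclassified* if it is a normal suspect, or if it is the target and is not a suspect. A step is wasted exactly when some cell is misclassified at its start.

Call a step *corrective* if it probes a currently misclassified cell. If that cell is $i$ and it has been probed $k$ times before, then $(i,k)$ is counted by $B$. Different steps give different pairs, so there are at most $B$ corrective steps.

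Let step $t$ be wasted, and let cell $i$ be misclassified at its start. Suppose that none of the steps $t,\dots,t+M-1$ is corrective. Then $i$ is not probed and stays misclassified, so none of these steps exploits the target. None exploits a normal cell either, since that would be corrective. So all $M$ steps explore, and one of them probes $i$, a contradiction.

Charge each wasted step to the first corrective step at or after it. Each corrective step is charged at most $M$ times. ∎

Every exploration step is wasted, so Step 2 and the lemma prove (b).

### Step 4. The stopping time

Fix $0<d<D(\theta_m)$, and define
$$V=\#\Big\{k\ge1:\min_{\varphi\in N}L_{m,k}(\varphi)\le dk\Big\},\qquad 
G=\sum_{t\ge1}\log^+\frac{f_{\theta_m}(Y_{m,t})}{f_{\hat\theta_{m,t-1}}(Y_{m,t})}.$$
Summing (2) over $\varphi\in N$ gives $EV<\infty$.

Let $g(\psi)=E[L_{m,1}(\psi)^+]$, which is finite and vanishes at $\psi=\theta_m$. Since $Y_{m,t}$ is independent of $\hat\theta_{m,t-1}$,
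$$EG=\sum_{k\ge0}E\,g(\hat\theta_{m,k})\le\big(\max_\Theta g\big)\,EB<\infty.$$

By definition, $S_{m,k}\ge\min_{\varphi\in N}L_{m,k}(\varphi)-G$. Each step before $\tau$ that is not wasted brings the target's sample count to a new value $k\ge1$ and finds $S_{m,k}<a$. Such a $k$ either is counted by $V$ or satisfies $dk<a+G$. Therefore
$$\boxed{\ \tau\le1+W+V+\frac{a+G}{d}.\ }\tag{3}$$
The variables $W,V,G$ are integrable and do not depend on $c$. Take expectations, let $c\to0$, and then let $d\uparrow D(\theta_m)$. This gives
$$E\tau\le(1+o(1))\,a/D(\theta_m).\tag{4}$$

### Step 5. The lower bounds

Consider any policy with $E_{\boldsymbol\theta}\tau<\infty$. Let $n_i$ be its expected number of probes of cell $i$ under $\boldsymbol\theta$, and let $F$ be the event that it stops and declares $m$. Suppose that $\boldsymbol\lambda\in\Theta^M$ and $\alpha\in(0,1)$ satisfy
$$p:=P_{\boldsymbol\theta}(F)\ge1-\alpha,\qquad P_{\boldsymbol\lambda}(F)\le\alpha.$$
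Then
$$\sum_in_iD(\theta_i\|\lambda_i)\ \ge\ b(\alpha):=(1-\alpha)\log\frac1\alpha-\log2.\tag{5}$$

To see this, let $\Lambda$ be the log-likelihood ratio of $\boldsymbol\theta$ to $\boldsymbol\lambda$ for the observations up to $\tau$. Whether and where to probe is decided before each observation, so $E_{\boldsymbol\theta}\Lambda$ equals the left side of (5). We also have $E_{\boldsymbol\theta}[e^{-\Lambda};F]=P_{\boldsymbol\lambda}(F)\le\alpha$ and $E_{\boldsymbol\theta}[e^{-\Lambda};F^c]\le1$. Jensen's inequality on $F$ and on $F^c$ gives
$$E_{\boldsymbol\theta}\Lambda\ge p\log\frac p\alpha+(1-p)\log(1-p)\ge b(\alpha).$$

*Proof of (c).* Obtain $\boldsymbol\lambda$ from $\boldsymbol\theta$ by replacing $\theta_m$ with a $\varphi\in N$ that attains $D(\theta_m)$. By (1), inequality (5) applies to DS with $\alpha=(M-1)c$ for small $c$. It gives $D(\theta_m)E\tau\ge b(\alpha)\sim a$. Together with (4) and (a), this proves (c).

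*Proof of (d).* There are finitely many states, so (c) gives $R_\psi(\mathrm{DS})\sim ca/D(\psi)$. Let $\varphi\in N$ attain $D(\psi)$, and let $\boldsymbol\theta^m$ be the state with $\psi$ in cell $m$ and $\varphi$ in all other cells.

It suffices to consider policies with $R_\psi(\Gamma)\le R_\psi(\mathrm{DS})$. At each $\boldsymbol\theta^m$, such a policy has finite expected stopping time and error probability at most
$$\alpha=R_\psi(\mathrm{DS})/\min_i\pi_i.$$
Note that $b(\alpha)\sim a$. Apply (5) to $\boldsymbol\theta^m$ and $\boldsymbol\theta^j$, average over $j\ne m$, and use (R):
$$b(\alpha)\le n_mD(\psi\|\varphi)+\frac{D(\varphi\|\psi)}{M-1}\sum_{j\ne m}n_j\le D(\psi)\,E_{\boldsymbol\theta^m}\tau.\tag{6}$$
Hence $R_\psi(\Gamma)\ge c\,b(\alpha)/D(\psi)\sim ca/D(\psi)$. This completes the proof of Theorem A. ∎

**The frequentist form.** Theorem 3 of [1] follows at once. Let $N=\{\varphi\}$, assume (R), and require the prior-averaged error probability to be at most $\alpha$. DS with $c=\alpha/(M-1)$ meets this constraint, and its expected stopping time is asymptotic to $|\log\alpha|/D(\psi\|\varphi)$. Inequality (6), with $\alpha/\min_i\pi_i$ in place of $\alpha$, gives the matching lower bound for every policy that meets the constraint.

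## 4. Proof of Theorem B

**Sufficiency.** Suppose that $H\le D(\theta_m)$. A uniformly good family has error probability at most $\alpha=Cca$ at all states, for some constant $C$ and all small $c$.

For $j\ne m$, form a state with target $j$ as follows. Replace $\theta_m$ by a parameter attaining $D(\theta_m)$, and replace $\theta_j$ by a parameter attaining $J_j$. Then (5) gives
$$n_mD(\theta_m)+n_jJ_j\ge b(\alpha).$$
Average these inequalities with the weights $H/J_j$, which sum to $1$:
$$b(\alpha)\le n_mD(\theta_m)+H\sum_{j\ne m}n_j\le D(\theta_m)\,E_{\boldsymbol\theta}\tau.$$
Since $b(\alpha)\sim a$, Theorem A(c) shows that DS is optimal at $\boldsymbol\theta$.

**Necessity.** Suppose that $H>D(\theta_m)$, and choose $\varepsilon>0$ with $(1+\varepsilon)/H<1/D(\theta_m)$. Consider the following policy, built from the fixed vector $\boldsymbol\theta$.

1. Probe each cell $j\ne m$ exactly $k_j=\lceil(1+\varepsilon)a/J_j\rceil$ times.
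2. If $L_{j,k_j}(\psi)\ge a$ for all $j\ne m$ and all $\psi\in\Theta_1$, declare $m$. Otherwise run DS on fresh observations.

If the target is actually in cell $j\ne m$ and has parameter $\psi$, then $e^{L_{j,k_j}(\psi)}$ has mean $1$. So the first stage declares $m$ with probability at most $c$. At every state, the policy therefore has error probability at most $Mc$ and expected stopping time $O(a)$. It is uniformly good.

At $\boldsymbol\theta$, the law of large numbers shows that DS is called with probability $o(1)$. The risk there is asymptotic to $(1+\varepsilon)ca/H$, so DS is not optimal at $\boldsymbol\theta$.

**The remaining assertions.** We have $H\le\max_jJ_j/(M-1)$. Since $\Theta$ is finite, this is at most $D(\theta_m)$ at all states once $M$ is large. If $N=\{\varphi\}$ and (R) holds, then $H\le D(\varphi\|\theta_m)/(M-1)\le D(\theta_m)$.

For a counterexample, take $M=3$ and unit-variance Gaussians with means in
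$$\Theta=\{-1,0,\tfrac12,1\},\qquad N=\Theta_0=\{-1,0\},\qquad\Theta_1=\{1\}.$$
The divergences are symmetric, so (R) holds strictly. At the state $(1,-1,-1)$, however, $D(\theta_m)=1/2$ and $H=1$. ∎

Thus a state-by-state reading of [1, Theorem 1] needs the condition $H\le D(\theta_m)$ in place of (R).

## 5. The two variants in [1]

Neither variant is needed above. We show that the same proof covers both.

### 5.1 The generalized likelihood ratio

The algorithm in [1] may also use the statistic with $\hat\theta_{i,k}$ in place of $\hat\theta_{i,t-1}$, although the proofs there treat only the adaptive statistic.

For this variant, $S_{m,k}\ge\min_{\varphi\in N}L_{m,k}(\varphi)$, so Step 4 holds with $G=0$. In Step 1, $e^{S_{j,k}}$ is at most the maximum of the $|\Theta|$ martingales $e^{-L_{j,k}(\psi)}$. So (a) holds with the bound $(M-1)|\Theta|c$, and (b)–(d) follow as before.

The bound $(M-1)c$ itself is false for this variant. Take $M=2$, $\Theta=\{0,\dots,15\}$ and $\Theta_0=\{0\}$, with initial estimates $0$. Let $f_0=1$ on $[0,1]$. For $q\ge1$, let $f_q$ equal $8$ on the $q$th of fifteen equal subintervals and $1/2$ elsewhere. Condition (R) holds, because
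$$D(0\|q)=\tfrac{11}{15}\log2<\tfrac{17}{15}\log2=D(q\|0).$$
The first cell probed always becomes the only suspect, and its second observation gives $e^S\ge4$. With $c=1/4$, DS therefore always declares that cell. Under the uniform prior, its error probability is $1/2>c$.

### 5.2 Continuous parameters

For $N=\{\varphi\}$, [1] sketches an extension to continuous $\Theta$ under regularity conditions. Keep the assumptions of Section 1 except the finiteness of $\Theta$, and suppose that the estimates exist and are measurable. Let $g$ be as in Step 4.

**Proposition.** *Let $N=\{\varphi\}$. Assume that at each state, with target $m$:*

*(i) $\sum_kP(\text{cell }i\text{ is misclassified after }k\text{ observations})<\infty$ for every $i$;*

*(ii) $C_\varepsilon:=\sum_kE\big(g(\hat\theta_{m,k})-\varepsilon\big)^+<\infty$ for every $\varepsilon>0$.*

*Then Theorem A holds, with a finite constant independent of $c$ as the bound in (b).*

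*Proof.* Steps 1 and 5 and inequality (2) are unchanged. The lemma uses only the pairs $(i,k)$ at which cell $i$ is misclassified, so (i) gives $EW<\infty$.

Let $T=\min(\tau,n)$, and let $K\le T$ be the number of probes of the target up to time $T$. Let $G_K$ be the sum of the first $K$ terms of $G$. The argument for (3) gives
$$T\le1+W+V+(a+G_K)/d.$$
The event $\{K\ge t\}$ and the estimate $\hat\theta_{m,t-1}$ are determined by $Y_{m,1},\dots,Y_{m,t-1}$ and the other cells' sequences. Hence
$$EG_K=\sum_{t\ge1}E\big[g(\hat\theta_{m,t-1});K\ge t\big]\le\varepsilon\,ET+C_\varepsilon.$$
For $\varepsilon<d$, it follows that $(d-\varepsilon)ET\le a+O(1)$, uniformly in $n$ and $c$. Let $n\to\infty$, then $c\to0$, and finally $\varepsilon\downarrow0$ and $d\uparrow D(\theta_m)$. This gives (4). ∎

Condition (i) holds when $\Theta_0,\Theta_1$ are open and $P(|\hat\theta_{i,k}-\theta_i|>\eta)$ is summable in $k$ for every $\eta>0$. These are the conditions used in [1]. Condition (ii) then holds if $D(\theta_m\|\cdot)$ is bounded and is continuous at $\theta_m$. Indeed, the inequality $\log x\le x-1$ and Pinsker's inequality give
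$$g(\psi)\le D(\theta_m\|\psi)+\int(f_\psi-f_{\theta_m})^+\le D(\theta_m\|\psi)+\sqrt{D(\theta_m\|\psi)/2}.$$

Some integrability condition such as (ii) is unavoidable. Take $f_\theta(y)=\theta e^{-\theta y}$ with $\Theta=(0,\infty)$ and initial estimates $\varphi$. The deviation probabilities of the estimates decay exponentially. However, $S_{m,1}=0$, and $S_{m,2}$ equals $-Y_{m,2}/Y_{m,1}$ plus an integrable term. So $E[S_{m,2}^-]=\infty$.

Split each later increment as
$$\log(f_{\hat\theta_{m,t-1}}/f_{\theta_m})+\log(f_{\theta_m}/f_\varphi).$$
Apply Ville's inequality to the sum of the first terms and the strong law to the sum of the second. This gives a constant $C>0$ such that, conditionally on $Y_{m,1},Y_{m,2}$, with probability at least $1/2$,
$$S_{m,k}\le S_{m,2}+Ck\qquad\text{for all }k\ge2.$$
Independently, by (1), no normal cell's statistic ever reaches $a$ with probability at least $(1-c)^{M-1}$. When both events occur, $\tau\ge S_{m,2}^-/C$. Thus $E\tau=\infty$ in this example.
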